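\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\V}{\mathbb{V}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Types}{\mathbb{S}}
\newcommand{\In}{{?}}
\newcommand{\Out}{{!}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\Win}{\Out\mathsf{end}}
\newcommand{\End}{\In\mathsf{end}}
\newcommand{\inp}{\mathsf{inp}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\es}{\varepsilon}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\sess}[2]{#1\mathrel{\#}#2}
\newcommand{\sub}{\leqslant}
\newcommand{\fsub}{\sqsubseteq}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ico}{\mathcal{I}_{\mathsf{co}}}
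\newcommand{\F}{\mathcal{F}}
\newcommand{\Fco}{\mathcal{F}_{\mathsf{co}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ind}[1]{\mathsf{Ind}\llbracket #1\rrbracket}
\newcommand{\Gen}[1]{\mathsf{Gen}\llbracket #1\rrbracket}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\nf}[1]{\lfloor #1\rfloor}
\newcommand{\conf}[2]{[#1]\,|\,[#2]}
\newcommand{\val}[1]{\mathsf{#1}}
\newcommand{\rn}[1]{\textup{\textsc{[#1]}}}
\newcommand{\infrule}[2]{\begin{array}{c}#1\\\hline #2\end{array}}
\newcommand{\corule}[2]{\begin{array}{c}#1\\\hline\hline #2\end{array}}
\newcommand{\bPi}{\boldsymbol{\Pi}^1_1}

\title{Inference Systems with Corules for Symmetric and Asynchronous
Fair Subtyping: Completeness and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fair subtyping is the refinement relation for session types that preserves the
possibility of successful termination. Ciccone and Padovani characterized it by
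an inference system with a corule for synchronous sessions in which only the
client has to terminate, and left open the case in which both parties do. We
give a system of three rules and one corule that is sound and complete for
\emph{every} termination condition on the server, and also for
\emph{asynchronous} sessions. The session types need not be regular, terminating
or in normal form. We then show that the non-local form of the corule is
unavoidable. Fair subtyping is $\bPi$-complete, and no finite set of local rules
and corules captures it, even on regular types. For asynchronous sessions the
relation is $\Pi^1_1$-complete already on regular types. For synchronous
sessions and regular types the characterization yields a decision procedure
running in time $n^{2+o(1)}$, whose exponent is optimal under the Orthogonal
Vectors hypothesis.
\end{abstract}

\section{Introduction}
\label{sec:intro}

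The correctness of a communication protocol usually has a \emph{safety} part,
such as the absence of unexpected messages, and a \emph{liveness} part, such as
the possibility of bringing the conversation to an end. When protocols are
described by session types~\cite{Honda93}, the standard subtyping
relation~\cite{GayHole05} preserves only the first part: by removing outputs
from a server it may remove every way of leaving a loop. \emph{Fair
subtyping}~\cite{Padovani13,Padovani16} preserves both. Its definition
quantifies over all the clients of a server, so one looks for characterizations
that mention only the two types being compared.

Such characterizations have to mix coinduction and induction, which is the
purpose of \emph{Generalized Inference Systems} (GISs)~\cite{ADZ17,Dagnino19}.
Ciccone and Padovani~\cite[Theorem~6.6]{CP22} proved that one corule, added to
the usual subtyping rules, captures fair subtyping for arbitrary, possibly
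non-regular, session types. Their theorem concerns synchronous sessions in which
success requires the termination of the client only. They leave open whether a
GIS exists for the more common \emph{symmetric} notion of success, in which the
server must terminate too~\cite[Remark~6.7]{CP22}. The difficulty is that many
types then have no client at all, and that having a client is itself a property
mixing induction and coinduction. They also describe their corule, which
quantifies over traces, as non-local, and show that one natural local
replacement is incomplete~\cite[Remark~6.5]{CP22}.

Later characterizations restrict the types. Ciccone, Dagnino and
Padovani~\cite{CDP22} give local rules annotated with natural numbers, for
regular types. Bravetti, Padovani and Zavattaro~\cite{BPZ25} treat asynchronous
sessions, for types that are regular and can terminate from every state.

In this paper we generalize the theorem of Ciccone and Padovani and determine
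how far it can be simplified. The results are the following.
\begin{description}
\item[Characterization] One GIS is sound and complete for fair subtyping between
any two deterministic servers, with an arbitrary set of states in which a server
may be left (Theorem~\ref{thm:main}). Its instances include the fair subtyping
theorem of~\cite{CP22}, the open symmetric case (Corollary~\ref{cor:sym}), and
asynchronous fair subtyping for unrestricted types and clients
(Corollary~\ref{cor:async}).
\item[Non-locality] Synchronous fair subtyping is $\bPi$-complete
(Theorem~\ref{thm:pi}). Hence no GIS with finitely many premises per rule and
Borel side conditions defines it, whatever auxiliary judgments it uses, and no
finite local GIS defines it even on regular types (Theorem~\ref{thm:nofin} and
Corollary~\ref{cor:nolocal}). Asynchronous fair subtyping is $\Pi^1_1$-complete
on regular types (Theorem~\ref{thm:asyncpi}).
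\item[Decision] For finite-state servers of size $n$, fair subtyping is
decidable in deterministic time $n^{2+o(1)}$, and the exponent is conditionally
optimal (Theorem~\ref{thm:algo} and Proposition~\ref{prop:ov}).
\end{description}

The characterization needs no auxiliary predicate for the types without clients.
A type has no client exactly when it is a subtype of the unusable type $\nil$,
and a suitably formulated corule recognizes this situation together with the
ordinary ones.

\paragraph{Structure of the paper.}
Section~\ref{sec:gis} recalls GISs and Section~\ref{sec:types} introduces
session types, servers and compliance. We characterize fair subtyping in
Section~\ref{sec:subtyping} and apply the result to asynchronous sessions in
Section~\ref{sec:async}. Section~\ref{sec:nonlocal} contains the non-locality
results and Section~\ref{sec:algo} the decision procedure.
Section~\ref{sec:conclusion} discusses related work.

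\section{Generalized Inference Systems}
\label{sec:gis}

An \emph{inference system} $\I$ over a set $\U$ of judgments is a set of rules,
each consisting of a set of premises and a conclusion. For $X\subseteq\U$, let
$F_\I(X)$ be the set of conclusions of the rules whose premises all lie in $X$.
The least fixed point $\Ind\I$ of $F_\I$ consists of the judgments with a
well-founded derivation.

\begin{defi}[generalized inference system~\cite{ADZ17,Dagnino19}]
A \emph{GIS} is a pair $\st{\I,\Ico}$ of inference systems over the same $\U$,
the \emph{rules} and the \emph{corules}. A set $X\subseteq\U$ is
\emph{consistent} if $X\subseteq F_\I(X)$ and \emph{bounded} if
$X\subseteq\Ind{\I\cup\Ico}$. The interpretation $\Gen{\I,\Ico}$ is the largest
set that is both consistent and bounded.
\end{defi}

To show that $X\subseteq\Gen{\I,\Ico}$ it therefore suffices to check that $X$
is consistent and bounded. This is the \emph{bounded coinduction principle}.
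Corules are drawn with a double line.

\section{Session Types, Servers and Compliance}
\label{sec:types}

We use the session types of~\cite{CP22}. Fix a set $\V$ of \emph{values} with at
least two elements, ranged over by $x$, $y$.

\begin{defi}[session types]
The set $\Types$ of \emph{session types} consists of the finite and infinite
trees generated by
\[
  R,S,T ::= \nil \mid p\{x:T_x\}_{x\in\V}
  \qquad\text{where } p\in\{\In,\Out\}.
\]
\end{defi}

A type with polarity $\In$ is an \emph{input} and one with polarity $\Out$ is an
\emph{output}. The type $\nil$ is unusable and marks the values that are not
allowed. We list only the allowed branches, as in $px.T+py.S$, and we write
$\End$ and $\Win$ for the two \emph{end types}, all of whose branches are
$\nil$. Infinite types are specified by guarded equations. A type is
\emph{regular} if it has finitely many distinct subtrees, and \emph{fairly
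terminating} if each of its subtrees other than $\nil$ contains an end type.

An \emph{action} $\alpha$ has the form $\In x$ or $\Out x$, and its
\emph{complement} $\co\alpha$ has the same value and the other polarity. We let
$\varphi,\psi,\chi$ range over finite strings of actions and complement them
letter by letter. The \emph{residual} $T(px)$ is $T_x$ if
$T=p\{x:T_x\}_{x\in\V}$, and is $\nil$ if $T$ is $\nil$ or has the other
polarity.

Clients will always be session types. For servers we need only the residuals and
a notion of acceptable final state.

\begin{defi}[server system]
A \emph{server system} consists of a set of \emph{servers} $P,Q,\dots$ with a
distinguished element $\nil$, a server $P(\alpha)$ for every $P$ and $\alpha$,
with $\nil(\alpha)=\nil$, and a set $G$ of \emph{goals} not containing $\nil$.
\end{defi}

We extend residuals to strings by $P(\es)=P$ and
$P(\alpha\varphi)=P(\alpha)(\varphi)$. For servers and for session types alike
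we set
\[
  \inp(P)=\{x\mid P(\In x)\neq\nil\},
  \qquad
  \out(P)=\{x\mid P(\Out x)\neq\nil\}.
\]
For a general server both sets may be non-empty. Every
$G\subseteq\Types\setminus\{\nil\}$ turns $\Types$ into a server system, which
we call \emph{synchronous}. The \emph{client-biased} system has
$G=\Types\setminus\{\nil\}$ and the \emph{symmetric} system has $G=\{\End\}$.

A \emph{session} $\sess RP$ pairs a client with a server. The value exchanged is
always chosen by the sender:
\[
\begin{array}{ll}
  \sess RP\to\sess{R(\Out x)}{P(\In x)} & \text{if } x\in\out(R),\\[2pt]
  \sess RP\to\sess{R(\In x)}{P(\Out x)} & \text{if $R$ is an input and }
  x\in\out(P).
\end{array}
\]
A session $\sess RP$ is \emph{successful} if $R=\Win$ and $P\in G$. It \emph{may
succeed} if a successful session is reachable from it in zero or more steps.

\begin{defi}[fair compliance]
We write $R\dashv P$, and say that $R$ is a \emph{client of} $P$, if every
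session reachable from $\sess RP$ may succeed.
\end{defi}

In the client-biased and symmetric systems these are the two notions of fair
compliance of~\cite{CP22}. The only difference is that there a client cannot
send to a server that is not an input. Here it can, and the server becomes
$\nil$. Success is unreachable in both cases.

\begin{lem}
\label{lem:basic}
The following properties hold in every server system.
\begin{enumerate}
\item $\sess RP$ may succeed if and only if $R(\co\varphi)=\Win$ and
$P(\varphi)\in G$ for some $\varphi$. In particular, this requires $R\neq\nil$
and $P\neq\nil$.
\item If $R\dashv P$ and neither $R(\co\varphi)$ nor $P(\varphi)$ is $\nil$,
then $R(\co\varphi)\dashv P(\varphi)$.
\item $R\dashv P$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $R=\Win$ and $P\in G$;
\item[(b)] $\out(R)\neq\emptyset$ and $R(\Out x)\dashv P(\In x)$ for every
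$x\in\out(R)$;
\item[(c)] $R$ is an input, $\out(P)\neq\emptyset$ and
$R(\In x)\dashv P(\Out x)$ for every $x\in\out(P)$.
\end{enumerate}
\end{enumerate}
\end{lem}
\begin{proof}
A sequence of reductions in which the server performs $\varphi$ ends in
$\sess{R(\co\varphi)}{P(\varphi)}$. Conversely, if these two residuals differ
from $\nil$ then so do all the intermediate ones, and each action of $\varphi$
gives a reduction. This proves (1) and (2). Item (3) says that a session is
compliant exactly when it is successful, in which case it does not reduce, or it
reduces and all its reducts are compliant. This is immediate from the
definition.
\end{proof}

\section{Fair Subtyping}
\label{sec:subtyping}

Throughout this section we fix an arbitrary server system.

\begin{defi}[fair subtyping]
We say that $P$ is a \emph{fair subtype} of $Q$, written $P\fsub Q$, if every
client of $P$ is a client of $Q$.
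\end{defi}

Since $\nil$ has no clients, $P\fsub\nil$ means that $P$ has none either. Two
further notions are needed to state the corule.

\begin{defi}[lost traces and escapes]
The set of traces \emph{lost} when $P$ is replaced by $Q$ is
\[
  \Delta(P,Q)=\{\varphi\mid P(\varphi)\in G\text{ and }Q(\varphi)\notin G\}.
\]
An \emph{escape} from $\varphi$ in $P$ is a string $\psi\Out x$ such that
$x\in\out(P(\psi))$ and $\psi\Out y$ is a prefix of $\varphi$ for some $y$,
possibly equal to $x$. We write $\mathsf{esc}(P,\varphi)$ for the set of these
escapes.
\end{defi}

A client that hopes to succeed along $\varphi$ is waiting for a message after
$\psi$, so it must also be prepared for the escape $\psi\Out x$.

\begin{table}[t]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll}
\rn{s-quiet} &
\infrule{P(\In x)\sub Q(\In x)\ \ (\forall x\in\inp(P))}{P\sub Q}
\quad \out(P)=\emptyset
\\[22pt]
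\rn{s-out} &
\infrule{P(\In x)\sub Q(\In x)\ \ (\forall x\in\inp(P))\\
         P(\Out y)\sub Q(\Out y)\ \ (\forall y\in\out(Q))}{P\sub Q}
\quad \emptyset\neq\out(Q)\subseteq\out(P)
\\[30pt]
\rn{s-void} &
\infrule{P(\In x)\sub Q(\In x)\ \ (\forall x\in\inp(P))\qquad
         P(\Out y)\sub\nil}{P\sub Q}
\quad y\in\out(P)
\\[22pt]
\rn{s-converge} &
\corule{\forall\varphi\in\Delta(P,Q):\ \exists\chi\in\mathsf{esc}(P,\varphi):\
        P(\chi)\sub Q(\chi)}{P\sub Q}
\end{array}
\]
\caption{Generalized inference system $\st{\F,\Fco}$ for fair subtyping. Each of
the three rules has the additional side condition that $P\in G$ implies
$Q\in G$.}
\label{tab:sub}
\end{table}

Table~\ref{tab:sub} presents the GIS $\st{\F,\Fco}$. The rules follow the three
things that a client may do. It may stop, which accounts for the side condition
on goals. It may send a value, which accounts for the premises on inputs shared
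by all rules. Or it may wait for a value, and here the rules differ. In
\rn{s-quiet} no client of $P$ waits, because $P$ has nothing to send. In
\rn{s-void} no client of $P$ waits, because $P$ might send a value after which
it has no clients. In \rn{s-out} the server $Q$ sends something, and only values
that $P$ could have sent.

The corule stands for a family of corules, one for each way of choosing an
escape from every lost trace. It is a coaxiom when no trace is lost. Residuals
being total, $Q(\chi)$ may well be $\nil$ in its premises.

\begin{exa}
\label{ex:sym}
Suppose that no residual of $P$ is a goal. Then $P\sub Q$ is derivable for every
$Q$. Indeed, such judgments are bounded because $\Delta(P,Q)=\emptyset$, and
each follows from others of the same kind by \rn{s-quiet} or \rn{s-void}. In the
symmetric system this applies to $A=\In0.A$ and to $B=\Out0.B$, which are
therefore equivalent.

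The type $C=\Out0.B+\Out1.\End$ can reach a goal, but $C\sub\nil$ follows from
$B\sub\nil$ by \rn{s-void}. Then \rn{s-quiet} derives
$\In0.C+\In1.\End\sub\In1.\End$, in which an input branch is \emph{removed}.

For $E=\Out0.E+\Out1.\End$, the judgment $E\sub\nil$ has an infinite derivation
by \rn{s-void}, but it is not bounded. Both \rn{s-void} and \rn{s-converge},
applied to the lost trace $\Out1$, require either $E\sub\nil$ itself or
$\End\sub\nil$, and the latter is the conclusion of no rule or corule.
Accordingly, $E$ has the client $R=\In0.R+\In1.\Win$.
\end{exa}

The meaning of boundedness is given by the next lemma. Its last step adapts the
construction of a discriminating client in~\cite{CP22}.

\begin{lem}[convergence]
\label{lem:conv}
The following are equivalent:
\begin{enumerate}
\item $P\sub Q\in\Ind\Fco$;
\item $P\sub Q\in\Ind{\F\cup\Fco}$;
\item $\sess RQ$ may succeed for every client $R$ of $P$.
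\end{enumerate}
\end{lem}
\begin{proof}
Clearly (1) implies (2). To prove that (2) implies (3), consider a rule or
corule with conclusion $P\sub Q$ whose premises satisfy (3), and let
$R\dashv P$. We show that $\sess RQ$ may succeed.

For the three rules we follow the cases of Lemma~\ref{lem:basic}(3). In case
(a), $P\in G$, so $Q\in G$ and $\sess RQ$ is successful. In case (b), take
$x\in\out(R)$. Then $R(\Out x)\dashv P(\In x)$, so $x\in\inp(P)$, and by the
corresponding premise the reduct $\sess{R(\Out x)}{Q(\In x)}$ may succeed. In
case (c), the rule is not \rn{s-quiet}, since $\out(P)\neq\emptyset$. It is not
\rn{s-void}, for then $\sess{R(\In y)}\nil$ could succeed. So it is \rn{s-out},
and for any $y\in\out(Q)$ the reduct $\sess{R(\In y)}{Q(\Out y)}$ may succeed.

For the corule, take $\varphi$ with $R(\co\varphi)=\Win$ and $P(\varphi)\in G$.
If $Q(\varphi)\in G$ we are done by Lemma~\ref{lem:basic}(1). Otherwise
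$\varphi$ is lost, and there is a premise $P(\chi)\sub Q(\chi)$ for an escape
$\chi=\psi\Out x$ from $\varphi$. We have $R(\co\psi)\dashv P(\psi)$ by
Lemma~\ref{lem:basic}(2), and $R(\co\psi)$ is an input because $\varphi$
continues with an output after $\psi$. Hence $R(\co\chi)\dashv P(\chi)$. By the
premise there is $\varphi'$ with $R(\co{\chi\varphi'})=\Win$ and
$Q(\chi\varphi')\in G$, so $\sess RQ$ may succeed.

It remains to prove that (3) implies (1). Let $D$ be the set of pairs $(P,Q)$
such that $P\sub Q\notin\Ind\Fco$. Call $(P,Q,\varphi)$ a \emph{plan} if
$\varphi\in\Delta(P,Q)$ and $(P(\chi),Q(\chi))\in D$ for every
$\chi\in\mathsf{esc}(P,\varphi)$. As $\Ind\Fco$ is closed under the corule, for
each $(P,Q)\in D$ we can choose a plan $(P,Q,\varphi_{P,Q})$. Define a session
type for every plan by the guarded equations
\begin{align*}
  R[P,Q,\es] &= \Win,\\
  R[P,Q,\In x\,\varphi] &= \Out x.R[P(\In x),Q(\In x),\varphi],\\
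  R[P,Q,\Out y\,\varphi] &= \In y.R[P(\Out y),Q(\Out y),\varphi]
   +\!\!\sum_{x\in\out(P)\setminus\{y\}}\!\!
   \In x.R[P(\Out x),Q(\Out x),\varphi_{P(\Out x),Q(\Out x)}].
\end{align*}
All triples on the right are plans. This holds for those containing $\varphi$
because, if $\chi$ is an escape from $\varphi$ in $P(\alpha)$, then $\alpha\chi$
is an escape from $\alpha\varphi$ in $P$. It holds for the others because
$\Out x$ is an escape from $\Out y\,\varphi$ in $P$.

Let $(P,Q)\in D$ and $R=R[P,Q,\varphi_{P,Q}]$. Every session reachable from
$\sess RP$ has the form $\sess{R[P',Q',\varphi]}{P'}$ for some plan, and it may
succeed along $\varphi$. Thus $R\dashv P$. On the other hand, by induction on
$\chi$, every residual $R(\co\chi)\neq\nil$ has the form
$R[P(\chi),Q(\chi),\varphi]$. This type is $\Win$ only if $\varphi=\es$, and
then $Q(\chi)\notin G$. By Lemma~\ref{lem:basic}(1), $\sess RQ$ cannot succeed,
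so (3) fails.
\end{proof}

\begin{thm}
\label{thm:main}
In every server system, $P\fsub Q$ if and only if $P\sub Q\in\Gen{\F,\Fco}$.
\end{thm}
\begin{proof}
For the ``if'' part, let $X$ be the set of sessions $\sess RQ$ such that
$R\dashv P$ and $P\sub Q\in\Gen{\F,\Fco}$ for some $P$. By Lemma~\ref{lem:conv}
every session in $X$ may succeed, so it is enough to show that $X$ is closed
under reduction. Take such $R$, $P$, $Q$, and a rule concluding $P\sub Q$ from
premises in $\Gen{\F,\Fco}$. If the client sends $x$, then
$R(\Out x)\dashv P(\In x)$, so $x\in\inp(P)$, and the premise
$P(\In x)\sub Q(\In x)$ puts the reduct in $X$. If the client receives
$y\in\out(Q)$, we are in case (c) of Lemma~\ref{lem:basic}(3). The rule is not
\rn{s-quiet}. Nor is it \rn{s-void}, whose last premise would say, by
Lemma~\ref{lem:conv}, that some output of $P$ leads to a server without clients.
So it is \rn{s-out}. Then $y\in\out(P)$ and $R(\In y)\dashv P(\Out y)$, and the
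premise $P(\Out y)\sub Q(\Out y)$ puts the reduct in $X$.

For the ``only if'' part we use bounded coinduction. The relation $\fsub$ is
bounded by Lemma~\ref{lem:conv}. For consistency, suppose $P\fsub Q$; we use
Lemma~\ref{lem:basic}(3) repeatedly. The client $\Win$ shows that $P\in G$
implies $Q\in G$. If $R\dashv P(\In x)$, then $\Out x.R$ is a client of $P$,
hence of $Q$, and so $R\dashv Q(\In x)$. Thus $P(\In x)\fsub Q(\In x)$ for every
$x$.

If $\out(P)=\emptyset$, rule \rn{s-quiet} applies. If $P(\Out y)$ has no clients
for some $y\in\out(P)$, then $P(\Out y)\fsub\nil$ and \rn{s-void} applies.
Otherwise choose $R_y\dashv P(\Out y)$ for each $y\in\out(P)$. The input
$R=\sum_{y\in\out(P)}\In y.R_y$ is a client of $P$, hence of $Q$. Therefore
$\out(Q)\neq\emptyset$ and $R(\In y)\dashv Q(\Out y)$ for each $y\in\out(Q)$.
This forces $R(\In y)\neq\nil$, that is $y\in\out(P)$. Since $R_y$ was an
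arbitrary client of $P(\Out y)$, we get $P(\Out y)\fsub Q(\Out y)$, and
\rn{s-out} applies.
\end{proof}

Taking $G=\{\End\}$ answers the question left open in~\cite[Remark~6.7]{CP22}.

\begin{cor}
\label{cor:sym}
The GIS in Table~\ref{tab:sub} is sound and complete, on all session types, for
the fair subtyping induced by symmetric fair compliance.
\end{cor}

\begin{rem}
In the client-biased system every $T\neq\nil$ has the client $\Win$, so
$T\sub\nil$ is not bounded and the (co)rules with such a premise can be dropped.
Then \rn{s-void} disappears, \rn{s-quiet} splits into the rules of~\cite{CP22}
for $\nil$, end types and inputs, and \rn{s-out} and \rn{s-converge} become the
homonymous rule and corule of that paper. So Theorem~\ref{thm:main} contains
\cite[Theorem~6.6(2)]{CP22}.
\end{rem}

\section{Asynchronous Sessions}
\label{sec:async}

We follow the semantics of Bravetti, Lange and Zavattaro~\cite{BLZ24}. A
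\emph{configuration} $\conf{R,u}{T,v}$ consists of a client and a server, both
session types, with their queues $u,v\in\V^*$ of incoming values. The
\emph{client steps} are
\[
\begin{array}{ll}
  \conf{R,u}{T,v}\to\conf{R(\Out x),u}{T,vx} & \text{if } x\in\out(R),\\[2pt]
  \conf{R,xu}{T,v}\to\conf{R(\In x),u}{T,v} & \text{if $R$ is an input},
\end{array}
\]
and the \emph{server steps} are symmetric. The only successful configuration is
$\conf{\Win,\es}{\End,\es}$. An unexpected value turns the receiver into $\nil$,
whereas in~\cite{BLZ24} it blocks the receiver; again, success is unreachable
either way.

\begin{defi}[asynchronous fair subtyping]
\label{def:async}
We say that $R$ is an \emph{asynchronous client} of $T$ if the successful
configuration is reachable from every configuration reachable from
$\conf{R,\es}{T,\es}$. We write $T\fsub_{\mathsf a}S$ if every $R\in\Types$ that
is an asynchronous client of $T$ is also one of $S$.
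\end{defi}

To apply Theorem~\ref{thm:main} we make the queue $v$ part of the server, and we
delay each output of the server until the client asks for it. The
\emph{asynchronous server system} consists of $\nil$ and of the pairs $\st{T,v}$
such that $T$ is not an input or $v=\es$. Note that $\st{\nil,v}$, a server that
has failed, is different from $\nil$. The only goal is $\st{\End,\es}$. The
operation $\nf{T,v}$ consumes as much of the queue as possible:
\[
  \nf{T,v}=
  \begin{cases}
    \nf{T(\In x),v'} & \text{if $T$ is an input and } v=xv',\\
    \st{T,v} & \text{otherwise.}
  \end{cases}
\]
Residuals are given by
\[
  \st{T,v}(\In x)=\nf{T,vx},
  \qquad
  \st{T,v}(\Out y)=
  \begin{cases}
    \nf{T(\Out y),v} & \text{if } y\in\out(T),\\
    \nil & \text{otherwise.}
  \end{cases}
\]
An induction on $v$ gives $\nf{T,v}(\In x)=\nf{T,vx}$. Moreover,
\begin{equation}
\label{eq:swap}
  y\in\out(P)
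  \quad\text{implies}\quad
  P(\In x\,\Out y)=P(\Out y\,\In x)\neq\nil,
\end{equation}
because for $P=\st{T,v}$ both sides equal $\nf{T(\Out y),vx}$.

\begin{lem}
\label{lem:lazy}
$R$ is an asynchronous client of $T$ if and only if $R\dashv\st{T,\es}$.
\end{lem}
\begin{proof}
For $u=y_1\cdots y_k$ write $\Out u$ for $\Out y_1\cdots\Out y_k$. Say that
$c=\conf{R,u}{T,v}$ is \emph{ahead of} the session $\sess RP$ if
$P(\Out u)=\nf{T,v}$, and \emph{level with} it if in addition $u=\es$. The
initial configuration is level with $\sess R{\st{T,\es}}$. Suppose that $c$ is
ahead of $\sess RP$.
\begin{enumerate}
\item[(A)] After a server step, $c$ is still ahead of $\sess RP$. Indeed, an
input leaves $\nf{T,v}$ unchanged, while an output of $y$ replaces $u$ with $uy$
and $\nf{T,v}$ with $\nf{T,v}(\Out y)$.
\item[(B)] After a client step with action $\alpha$, the new configuration is
ahead of $\sess{R(\alpha)}{P(\co\alpha)}$, which is a reduct of $\sess RP$. For
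an input this holds because the first value of $u$ lies in $\out(P)$. For an
output of $x$, repeated use of~\eqref{eq:swap} gives
$P(\In x\,\Out u)=P(\Out u\,\In x)=\nf{T,vx}$.
\item[(C)] If $c$ is level with $\sess RP$, then for each reduct of $\sess RP$
it can reach a configuration level with that reduct. An output of the client is
copied directly. For an input, the server first consumes its queue so that
$(T,v)$ becomes $\nf{T,v}=P$, then sends the value, and the client receives it.
Similarly, if $\sess RP$ is successful then $c$ reaches the successful
configuration by inputs of the server.
\end{enumerate}
The successful configuration is ahead only of a successful session. So (A)--(C)
show that a configuration level with a session can reach success exactly when
the session may succeed. By (C), every session reachable from
$\sess R{\st{T,\es}}$ has a reachable configuration level with it. This proves
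the ``only if'' part.

For the ``if'' part, by (A) and (B) it suffices to show that a configuration $c$
ahead of $\sess RP$, with $R\dashv P$, can reach success. We argue by induction
on the length of the client's queue $u$. The case $u=\es$ has just been settled.
Let $u=yu'$, so that $y\in\out(P)$. Take a sequence of reductions from
$\sess RP$ to success, and let $\sess{R'}{P'}$ be the session reached after its
maximal initial block of client outputs. The configuration $c$ can perform the
same outputs, reaching $c'$ ahead of $\sess{R'}{P'}$ with the same queue $u$.
Thus $y\in\out(P')$, so $P'$ is not the goal and the sequence continues. By
maximality $R'$ is an input. Hence $c'$ can consume $y$. By (B) the result is
ahead of a compliant session, and the client's queue is shorter.
\end{proof}

\begin{cor}
\label{cor:async}
For all session types $T$ and $S$, we have $T\fsub_{\mathsf a}S$ if and only if
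$\st{T,\es}\sub\st{S,\es}\in\Gen{\F,\Fco}$.
\end{cor}

\begin{exa}
No special rule is needed to anticipate outputs. The judgment
$\st{\In0.\Out1.\End,\es}\sub\st{\Out1.\In0.\End,\es}$ follows by \rn{s-quiet}
from $\st{\Out1.\End,\es}\sub\st{\Out1.\In0.\End,0}$, which follows by
\rn{s-out} from $\st{\End,\es}\sub\st{\End,\es}$, which holds by \rn{s-quiet}.
In all the other premises the left-hand server cannot reach the goal, so they
are derivable as in Example~\ref{ex:sym}.
\end{exa}

\section{Non-locality}
\label{sec:nonlocal}

The corule \rn{s-converge} may have infinitely many premises, lying arbitrarily
deep in the types, even when $\V$ is finite. In this section we prove that some
feature of this kind is necessary. We assume that $\V$ is finite and contains
$0$ and $1$.

\subsection{Synchronous sessions}

We fix a synchronous system in which $\End\in G$ and the membership of a type in
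$G$ depends only on its polarity and on whether it is an end type. The
client-biased and symmetric systems are of this kind.

A type $T$ can be identified with the labelling of the tree of all strings of
actions that assigns $\nil$, $\In$ or $\Out$ to $\varphi$ according to the root
of $T(\varphi)$. With the product topology, $\Types$ is then a compact Polish
space. We use the following facts of descriptive set theory~\cite{Kechris95}.
Analytic sets include the Borel sets and are closed under countable unions,
countable intersections, and Borel images and preimages. The class $\bPi$
consists of their complements. The set of well-founded trees on $\Nat$ is
$\bPi$-complete, and in particular not analytic.

\begin{thm}
\label{thm:pi}
The relation $\fsub$ is a $\bPi$-complete subset of $\Types\times\Types$.
Hardness holds already for fairly terminating types and a fixed regular subtype.
\end{thm}
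\begin{proof}
The property $R\dashv T$ is expressed by a first-order formula over the two
labellings and the prefix order on strings, so it is Borel. Since $T\fsub S$
quantifies universally over $R$, it is in $\bPi$.

For hardness, let $A$ be a tree on $\Nat$, that is, a prefix-closed set of
finite sequences. Doubling all entries, we may assume that they are even. For
$s\in\Nat^*$ and $n\in\Nat$ define
\[
\begin{array}{l@{\qquad}l}
  T=\Out0.N+\Out1.\End, & N=\In1.N+\In0.T,\\[6pt]
  S_s=\begin{cases}\Out0.M_{s,0} & \text{if } s\in A,\\
                   \Out1.\End & \text{if } s\notin A,\end{cases}
  & M_{s,n}=\In1.M_{s,n+1}+\In0.S_{s\cdot n}.
\end{array}
\]
The map $A\mapsto S_\es$ is continuous. All these types are fairly terminating,
because appending an odd number leaves $A$. We claim that $T\fsub S_\es$ if and
only if $A$ is well founded.

If $A$ has an infinite branch $f$, let
$R_i=\In0.(\Out1)^{f(i)}.\Out0.R_{i+1}+\In1.\Win$. Then $R_0\dashv T$, since
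every session reachable from $\sess{R_0}T$ can reach $\sess\Win\End$. But the
only run of $\sess{R_0}{S_\es}$ follows $f$ forever, and the client never
becomes $\Win$.

If $A$ is well founded, consider the judgments $\End\sub\End$, $T\sub S_s$ for
all $s$, and $N\sub M_{s,n}$ for $s\in A$. They form a consistent set by
\rn{s-quiet} and \rn{s-out}. The first is an axiom, and each $T\sub S_s$ follows
by \rn{s-out} from $\End\sub\End$ or from $N\sub M_{s,0}$. So it remains to
bound $N\sub M_{s,n}$, which we do for all $n$ by well-founded induction on
$s\in A$. Let $\varphi\in\Delta(N,M_{s,n})$. Before the first output, the
residuals of the two types are both goals or both non-goals. Hence $\varphi$ has
a prefix $\psi\Out y$ with $\psi=(\In1)^k\In0$. Put $s'=s\cdot(n+k)$. If
$s'\in A$, the escape $\psi\Out0$ gives the premise $N\sub M_{s',0}$, which is
bounded by the induction hypothesis. Otherwise the escape $\psi\Out1$ gives
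$\End\sub\End$. So \rn{s-converge} applies, and $T\fsub S_\es$ by
Theorem~\ref{thm:main}.
\end{proof}

Any relation is defined by the GIS that lists its elements as axioms, so an
impossibility result must constrain the side conditions. The following
constraint is very mild.

\begin{defi}[finitary GIS]
A GIS $\st{\I,\Ico}$ over a Polish space $\U$ is \emph{finitary} if all its
rules and corules have finitely many premises and, for each $n$, the tuples
$(j,j_1,\dots,j_n)$ such that $j_1,\dots,j_n$ are the premises of a rule with
conclusion $j$ form an analytic set, and likewise for corules. It \emph{defines}
the relations of the form $\pi(\Gen{\I,\Ico}\cap\U_0)$, where $\U_0\subseteq\U$
is a Borel set and $\pi:\U_0\to\Types\times\Types$ is a Borel map.
\end{defi}

This allows auxiliary judgments, annotations such as natural numbers or further
types, which $\pi$ erases, and side conditions such as trace inclusion.

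\begin{thm}
\label{thm:nofin}
No finitary GIS defines a relation that agrees with $\fsub$ on fairly
terminating types.
\end{thm}
\begin{proof}
Since premises are finite, $B=\Ind{\I\cup\Ico}$ is the union of the sets
$F_{\I\cup\Ico}^k(\emptyset)$ for $k\in\Nat$. Each of these is analytic by
induction on $k$, so $B$ is analytic. Next, $j\in\Gen{\I,\Ico}$ if and only if
there is a sequence $(j_i)_{i\in\Nat}$ with $j_0=j$ such that each $j_i$ lies in
$B$ and is the conclusion of a rule whose premises occur in the sequence.
Indeed, the range of such a sequence is consistent and bounded. Conversely,
choose for each judgment of $\Gen{\I,\Ico}$ a rule deriving it from premises in
$\Gen{\I,\Ico}$; closing $\{j\}$ under these premises gives a countable set.

The condition on the sequence is a countable intersection of countable unions of
analytic subsets of $\U^\Nat$. Hence $\Gen{\I,\Ico}$ is analytic, and so is
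every relation that the GIS defines. If one of them agreed with $\fsub$ on
fairly terminating types, the reduction in Theorem~\ref{thm:pi} would make the
set of well-founded trees analytic.
\end{proof}

The proof uses non-regular types, but for finite systems the conclusion
transfers to regular ones. Call a GIS \emph{local} if it has finitely many forms
of judgment $J(T,S)$, one of which is $T\sub S$, and is given by finitely many
meta-rules and meta-corules of the following shape. The conclusion is $J(T,S)$.
There are finitely many premises $J_i(T(\varphi_i),S(\varphi_i))$, for fixed
strings $\varphi_i$. The side condition is a property of the labellings of $T$
and $S$ definable in weak monadic second-order logic. The system tried
in~\cite[Remark~6.5]{CP22} is local, trace inclusion being first-order
definable.

\begin{cor}
\label{cor:nolocal}
For every local GIS there are regular types $T$ and $S$ for which the
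derivability of $T\sub S$ and the truth of $T\fsub S$ disagree.
\end{cor}
\begin{proof}
Weak monadic quantifiers range over countable sets, so the side conditions are
Borel and the GIS is finitary. By Theorem~\ref{thm:nofin}, the set $Z$ of pairs
on which the two relations disagree is not empty.

We claim that $Z$ is definable in monadic second-order logic (MSO). The
derivability of $T\sub S$ depends only on the judgments
$J(T(\varphi),S(\varphi))$. A set of these is represented by one set of strings
$\varphi$ for each $J$. On this representation the inference operators are
MSO-definable, hence so are the least and the greatest fixed point in the
definition of $\mathsf{Gen}$. The relation $\fsub$ is MSO-definable by
quantifying over the labelling of the client. This proves the claim.

By Rabin's basis theorem, every non-empty MSO-definable set of labellings of a
complete finitely branching tree contains a regular
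one~\cite{Rabin72,Thomas97}. A regular element of $Z$ is a pair of regular
types.
\end{proof}

\subsection{Asynchronous sessions}

With queues, the same complexity is reached by regular types. These are finite
objects, so completeness now refers to the class $\Pi^1_1$ of the analytical
hierarchy and to computable many-one reductions. We extend the encoding of queue
machines in~\cite{BCZ17,BLZ24} with an instruction that lets the client choose
an arbitrary number.

A \emph{machine} has finitely many locations and a queue over
$\Gamma=\{0,1,\$\}$. It starts at a location $\ell_0$ with the empty queue. Each
location $\ell$ carries one of four instructions. \emph{Write} $a$ appends $a$
and moves to a location $\ell'$. \emph{Guess} appends $1^n0$, for any
$n\in\Nat$, and moves to a location $\ell'$. \emph{Read} removes the first
symbol $a$ and moves to a location $\ell_a$. \emph{Halt} stops. Such machines
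simulate Turing machines in the usual way, by rotating the queue. The simulation
can be arranged so that no run reads from an empty queue and every cycle of
locations contains a read, and we consider only machines with these properties.

For every $\Pi^1_1$ set $X\subseteq\Nat$ there is a uniformly computable family
of trees $A_e$ such that $e\in X$ if and only if $A_e$ is well
founded~\cite[Chapter~16]{Rogers67}. A machine can guess numbers one after the
other and halt as soon as their sequence leaves $A_e$. Hence the property of
having no infinite run is $\Pi^1_1$-hard, as is familiar for countable
nondeterminism~\cite{AptPlotkin86}.

\begin{thm}
\label{thm:asyncpi}
For a suitable finite $\V$, the relation $\fsub_{\mathsf a}$ on regular types is
$\Pi^1_1$-complete. Hardness holds already for fairly terminating types and a
fixed subtype.
\end{thm}
\begin{proof}
Being an asynchronous client is an arithmetical property of the two labellings,
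so $\fsub_{\mathsf a}$ is $\Pi^1_1$. For hardness, let
$\V=\Gamma\cup\{\dagger,\val{ask},\val{stop}\}$ and define
\begin{align*}
  T&=\textstyle\sum_{a\in\Gamma\cup\{\dagger\}}\Out a.\In a.T
     +\Out\val{ask}.N+\Out\val{stop}.\End,
  & N&=\In1.N+\In0.T,\\
  H&=\textstyle\sum_{a\in\Gamma}\In a.H+\In{\dagger}.\Out\val{stop}.\End.
\end{align*}
Given a machine, define for each location $\ell$
\[
  S_\ell=
  \begin{cases}
    \Out a.S_{\ell'} & \text{for write } a,\\
    \Out\val{ask}.S_{\ell'} & \text{for guess},\\
    \sum_{a\in\Gamma}\In a.S_{\ell_a}+\In{\dagger}.\End & \text{for read},\\
    \Out{\dagger}.H & \text{for halt}.
  \end{cases}
\]
These types are regular and fairly terminating. The branch $\In{\dagger}.\End$
serves only the latter purpose and is never taken. We show that
$T\fsub_{\mathsf a}S_{\ell_0}$ if and only if the machine has no infinite run.
By Lemma~\ref{lem:lazy} we may work in the asynchronous server system. Put
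$P=\st{T,\es}$.

We first describe the clients of $P$. A server $\st{\nil,v}$ has no clients.
Neither has $\st{T,v}$ when $v\neq\es$: in order to succeed a client must at
some point wait for a value, and the server may then send $\val{stop}$ and fail
on its non-empty queue. By Lemma~\ref{lem:basic}(3), every client $R$ of $P$ is
therefore an input with the following properties.
\begin{itemize}
\item For $a\in\Gamma\cup\{\dagger\}$, we have $R(\In a)=\Out a.R'$ with
$R'\dashv P$. Also, $R(\In\val{stop})=\Win$.
\item $R(\In\val{ask})$ is a client of $\st{N,\es}$. Any client of $\st{N,\es}$
is an output that can send only $1$, remaining a client of $\st{N,\es}$, or $0$,
becoming a client of $P$. Since it may succeed, it can send $1^n0$ for some $n$.
\end{itemize}

Now let $R\dashv P$, let $(\ell,w)$ be a reachable state of the machine, and
consider the session $\sess R{\nf{S_\ell,w}}$. If $\ell$ reads, then $w=aw'$ and
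$\nf{S_\ell,w}=\nf{S_{\ell_a},w'}$. If $\ell$ writes $a$, the server sends $a$
and the client returns it, which gives $\sess{R'}{\nf{S_{\ell'},wa}}$. If $\ell$
guesses, the server sends $\val{ask}$ and the client starts an answer, which can
always be completed and then gives $\sess{R'}{\nf{S_{\ell'},w1^n0}}$ for some
$n$. In both cases $R'\dashv P$. If $\ell$ halts, the server sends $\dagger$ and
empties its queue, the client returns $\dagger$, the server sends $\val{stop}$,
and the session is successful. There are no other reductions.

Thus $\sess R{\st{S_{\ell_0},\es}}$ simulates the machine with guesses supplied
by $R$, and it succeeds exactly when the machine halts. If there is no infinite
run, then from every reachable session we reach success by completing each
answer in any way. So $R\dashv\st{S_{\ell_0},\es}$.

Conversely, take an infinite run with guesses $n_0,n_1,\dots$, padded with zeros
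if there are finitely many, and let
\[
  R_i=\textstyle\sum_{a\in\Gamma\cup\{\dagger\}}\In a.\Out a.R_i
      +\In\val{ask}.(\Out1)^{n_i}.\Out0.R_{i+1}+\In\val{stop}.\Win.
\]
Then $R_0\dashv P$, but $\sess{R_0}{\st{S_{\ell_0},\es}}$ follows the infinite
run and cannot succeed.
\end{proof}

Like~\cite{CP22}, Definition~\ref{def:async} allows arbitrary clients, whereas
the definitions in~\cite{BLZ24,BPZ25} allow only regular ones. For regular types
in a synchronous system this makes no difference, since the client built in
Lemma~\ref{lem:conv} is then regular, and so are those used to prove
consistency. With queues the choice matters.

\begin{prop}
\label{prop:regular}
There are regular, fairly terminating types $T$ and $S$ such that every regular
asynchronous client of $T$ is one of $S$, and yet $T\not\fsub_{\mathsf a}S$.
\end{prop}
\begin{proof}
Apply the previous construction to a machine that keeps guessing numbers and
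halts as soon as one is not larger than its predecessor, and let $S=S_{\ell_0}$.
The guesses $0,1,2,\dots$ give an infinite run, so $T\not\fsub_{\mathsf a}S$.
Let $R$ be a client of $\st{T,\es}$ with $k$ distinct subtrees. Whenever it is
asked for a number it can answer with some $n<k$, because a shortest answer
visits no subtree twice. From any session reachable from $\sess R{\st{S,\es}}$,
complete the pending answer, if any, and then use only answers below $k$. The
machine halts, so the session succeeds.
\end{proof}

\section{Deciding Fair Subtyping}
\label{sec:algo}

A server $P$ is \emph{finite-state} if it is presented by a finite graph whose
nodes represent its residuals other than $\nil$, whose edges are labelled by
actions, and in which the goals are marked. Let $|P|$ be the number of nodes and
edges. In a synchronous system over a finite $\V$, the finite-state servers are
the regular types.

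We use the following result of van den Brand et al.~\cite{BCK24}. Given a
directed graph with $m$ edges and a vertex $s$, a deterministic algorithm
explicitly maintains the set of vertices reachable from $s$, under any sequence
of edge deletions, in total time $m^{1+o(1)}$.

\begin{thm}
\label{thm:algo}
For finite-state servers, $P\fsub Q$ is decidable in deterministic time
$(|P|\cdot|Q|)^{1+o(1)}$.
\end{thm}
\begin{proof}
Only the pairs $d=(P',Q')$ matter in which $P'$ is a node of $P$ and $Q'$ is a
node of $Q$ or $\nil$. We first compute the set $D$ of those whose judgment is
not bounded. By Lemma~\ref{lem:conv}, $D$ is the largest set of pairs each of
which has a lost trace all of whose escapes lead to pairs in the set.

Build a graph whose vertices are the pairs $d$, an auxiliary vertex $d^{\Out}$
for each pair with $\out(P')\neq\emptyset$, and a target $\ast$. Its edges are
\[
\begin{array}{ll@{\qquad}ll}
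  d\to(P'(\In x),Q'(\In x)) & \text{for } x\in\inp(P'), &
  d\to d^{\Out} & \text{if } \out(P')\neq\emptyset,\\[2pt]
  d^{\Out}\to(P'(\Out y),Q'(\Out y)) & \text{for } y\in\out(P'), &
  d\to\ast & \text{if } P'\in G,\ Q'\notin G.
\end{array}
\]
The graph has size $O(|P|\cdot|Q|)$. The paths from $d$ to $\ast$ correspond to
the lost traces of $d$. The successors of the auxiliary vertices on such a path
are the pairs reached by the escapes from that trace.

Call a set of vertices \emph{closed} if each of its vertices reaches $\ast$
within the set, and it contains all the successors of its auxiliary vertices.
Let $W$ be the largest closed set. By the correspondence just described, the
pairs in $W$ lie in $D$. Conversely, if a lost trace witnesses $d\in D$, then
its suffixes witness that all the pairs on its path are in $D$. So $D$, together
with $\ast$ and the auxiliary vertices whose successors are all in $D$, is
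closed. Hence $D$ is the set of pairs in $W$.

To compute $W$, maintain the set of vertices that reach $\ast$ by running the
algorithm of~\cite{BCK24} on the reversed graph. Whenever a vertex is found to
be outside this set, initially or later, delete all the outgoing edges of its
auxiliary predecessors. By induction on the deletions, no edge leaving a vertex
of $W$ is ever deleted, so $W$ stays within the maintained set. When no
deletions remain to be done, that set is closed, so it equals $W$.

Finally, $\Gen{\F,\Fco}$ restricted to our pairs is the greatest solution of a
monotone system of Boolean equations. The variable of $d\in D$ is false. For any
other pair, the equation is the conjunction of the condition on goals, the
premises on inputs, and the disjunction of the remaining requirements of the
three rules. The system has size $O(|P|\cdot|Q|)$ and is solved in linear time
by propagating the value false. We conclude by Theorem~\ref{thm:main}.
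\end{proof}

The \emph{Orthogonal Vectors hypothesis} states that, for no $\delta>0$, time
$n^{2-\delta}\mathrm{poly}(d)$ suffices to decide whether two lists of $n$
vectors in $\{0,1\}^d$ contain vectors $a_i$ and $b_j$ with $a_i\cdot b_j=0$. It
follows from the Strong Exponential Time Hypothesis~\cite{Williams05}. The next
argument is of a kind known for the intersection of two
automata~\cite{Wehar16}.

\begin{prop}
\label{prop:ov}
Under the Orthogonal Vectors hypothesis, client-biased and symmetric fair
subtyping cannot be decided in time $O((|T|+|S|)^{2-\delta})$ for any
$\delta>0$, even for $\V=\{0,1\}$.
\end{prop}
\begin{proof}
Repeating vectors, assume $n=2^k$, and write indices as strings of $k$ bits. Let
$T$ accept as inputs exactly the prefixes of the strings $i\,j\,a_i$, after
which it is $\End$. Let $S$ accept any string $i\,j\,w$ with $w\in\{0,1\}^d$ up
to its last bit, and then become $\End$ if $w\cdot b_j\neq0$ and $\nil$
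otherwise. The graph of $T$ remembers only $i$ and the current position. That of
$S$ remembers only $j$, the position and one bit. So both have size $O(n(k+d))$.
As $T$ is finite and has no outputs, only \rn{s-quiet} applies and derivations
are finite. Hence $T\fsub S$ if and only if $\Delta(T,S)=\emptyset$, that is, if
and only if no pair is orthogonal.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

We have shown that a single GIS characterizes fair subtyping for client-biased,
symmetric and asynchronous sessions, with no hypothesis on the types, and that
its corule cannot be traded for finitary or local ones. The form of the corule
and the idea of a discriminating client are due to Padovani~\cite{Padovani13}
and to Ciccone and Padovani~\cite{CP22}. What is new in Table~\ref{tab:sub} is
that lost traces are relative to a set of goals, that escapes may leave the
supertype, and that \rn{s-void} uses the resulting judgments $P\sub\nil$.

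Having a client is called \emph{viability} by Padovani~\cite{Padovani16} and
\emph{controllability} by Bravetti, Lange and Zavattaro~\cite{BLZ24}. Both works
treat it as a separate predicate on regular types, the former in combination
with normal forms and a difference operator. Fair subtyping is also related to
the should-testing preorder~\cite{RV07}, which is defined for nondeterministic
processes; our proofs rely on servers being deterministic. The annotated rules
of Ciccone, Dagnino and Padovani~\cite{CDP22} escape
Corollary~\ref{cor:nolocal} because they have infinitely many forms of judgment.
By Theorem~\ref{thm:nofin}, no finitary rules of that kind are sound and
complete for non-regular types.

For asynchronous sessions, Bravetti, Lange and Zavattaro~\cite{BLZ24} give a
sound but incomplete characterization and prove undecidability. Bravetti,
Padovani and Zavattaro~\cite{BPZ25} present a complete characterization for
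regular, fairly terminating types. They too regard the queue as part of the
process, though through a different, queue-less transition system.
Corollary~\ref{cor:async} drops both restrictions on the types, but it concerns
the relation induced by \emph{all} clients. For the relation induced by regular
clients our GIS is sound and, by Proposition~\ref{prop:regular}, not complete.

Synchronous fair subtyping of regular types was known to be decidable in
polynomial time~\cite{Padovani13}. Theorem~\ref{thm:algo} brings its cost within
a subpolynomial factor of the quadratic bound for ordinary
subtyping~\cite{UY24}. The set $W$ in its proof is the region of almost-sure
reachability of a Markov decision process in which outputs are random, and the
use of decremental graph algorithms for such regions follows Chatterjee et
al.~\cite{CDHS19}.

We have considered only binary, first-order sessions, and, unlike those
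of~\cite{CP22}, our proofs have not been mechanized. The question raised there
of how much variance fair subtyping can allow in higher-order session types is
not addressed by our results.

\end{document}
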